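# Fluctuations of the KPZ equation with long-range correlations in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale behaviour of the KPZ equation in dimensions $d\ge3$, at small fixed coupling, when the Gaussian noise has infinite memory. The covariance need only be Hölder continuous, even in space, and bounded by a multiple of $(1+|t|)^{-\alpha}(1+|x|)^{-\kappa}$ with $\alpha>1$ and $\kappa>2$. The height homogenises with an effective diffusivity, and its fluctuations are Gaussian. If the covariance is not integrable over space-time, they are asymptotically equal to the solution of the linearised equation driven by the original noise, with unchanged amplitude. This yields scaling limits whose noise is not white in time. If the covariance is integrable, the limit is the Edwards–Wilkinson equation, with an effective variance strictly larger than the integral of the covariance.

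## 1. Introduction

This article concerns the Kardar–Parisi–Zhang equation [15] on $\mathbb R^d$, $d\ge3$,
$$\partial_th=\tfrac12\Delta h+\tfrac12|\nabla h|^2+\beta V(t,x),\qquad h(0,x)=h_0(\varepsilon x),\tag{1.1}$$
where $V$ is a centred stationary Gaussian field whose correlations may decay slowly in time as well as in space. The function $h_0$ is bounded and continuous, and the coupling $\beta>0$ is small but fixed. We work with the Cole–Hopf solution given by the Feynman–Kac formula, and observe it on the diffusive scale as $\varepsilon\to0$.

For noise that is white in time and short-range in space, the weak coupling limit is the Edwards–Wilkinson equation [9], and this holds in the whole $L^2$ region [8, 17]. Gerolla, Hairer and Li [11, 12] treated white-in-time noise with non-integrable spatial correlations. They showed that these correlations survive in the limit and that, for KPZ, the noise is not renormalised.

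Memory in the noise has so far been handled when it is short. Magnen and Unterberger [18] studied (1.1) with a mollified white noise. Gu, Ryzhik and Zeitouni [13], see also [10], studied the Cole–Hopf transform of (1.1), and list compact support of the covariance in time among their essential hypotheses. In these works the diffusivity is renormalised as well.

The problem with power-law correlations in both space and time goes back to Medina, Hwa, Kardar and Zhang [19]. Their renormalisation group analysis predicts that, in high dimension, weak noise leads to the scaling of the linear equation; see [23] for later work on temporal correlations. The rigorous results with infinite memory concern other questions:

- central limit theorems for the averaged path measure [1, 14, 20], the last of which allows a decay $|t|^{-\alpha}$ with $\alpha>2$;
- limits with vanishing coupling [22];
- spatial averages at a fixed time [24].

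To our knowledge, the diffusive-scale fluctuations of (1.1) at fixed coupling were not known for any covariance with power-law decay in time. In this setting the partition function is not a martingale, and the averaged path has no finite-memory Markov description. For $\alpha\le2$, even the interaction energy between the past and the future of a path is unbounded.

We solve this problem at weak coupling, for covariances that need not be positive, separable or regularly varying.

### 1.1. Main results

Write $R(t,x)=\mathbb E[V(t,x)V(0,0)]$. The following hypothesis is in force throughout.

**Assumption 1.1.** The covariance $R$ is Hölder continuous, not identically zero, and satisfies $R(t,x)=R(t,-x)$. For some $\alpha>1$ and $\kappa>2$,
$$|R(t,x)|\lesssim(1+|t|)^{-\alpha}(1+|x|)^{-\kappa}.$$

**Example 1.2.** The assumption holds for:

- (a) $R=(1+|t|+|x|^2)^{-\gamma/2}$ with $\gamma>4$, taking $\alpha=\gamma/4$ and $\kappa=\gamma/2$;
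- (b) $R=(1+|t|)^{-\alpha}(1+|x|^2)^{-\kappa/2}$ with $\alpha>1$ and $\kappa>2$;
- (c) the heat kernel $R=p_{1+|t|}(x)$ when $d\ge5$. This describes the equilibrium density fluctuations of a diffusing conserved quantity.

Set $h_\varepsilon(t,x)=h(t/\varepsilon^2,x/\varepsilon)$. Our first result is a law of large numbers.

**Theorem 1.3.** *There is $\beta_0>0$ such that for each $\beta\in(0,\beta_0)$ there exist $\lambda>0$, a positive definite matrix $a$ and a positive stationary random field $Z^-$ with the following property. For all $t>0$, $x\in\mathbb R^d$ and $p<\infty$,*
$$h_\varepsilon(t,x)-\lambda t/\varepsilon^2-\bar h(t,x)-\log Z^-(t/\varepsilon^2,x/\varepsilon)\to0\quad\text{in }L^p(\Omega),$$
*where $\bar h$ is the Cole–Hopf solution of*
$$\partial_t\bar h=\tfrac12\nabla\cdot a\nabla\bar h+\tfrac12\nabla\bar h\cdot a\nabla\bar h,\qquad\bar h(0,\cdot)=h_0 .$$

For a source $f$, let $\mathcal U[f]$ solve the linearisation of this equation,
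$$\partial_t\mathcal U=\tfrac12\nabla\cdot a\nabla\mathcal U+\nabla\bar h\cdot a\nabla\mathcal U+f,\qquad\mathcal U(0,\cdot)=0.\tag{1.2}$$
For $h_0=0$ this is the additive heat equation. Let $V_\varepsilon(t,x)=\varepsilon^{-2}V(t/\varepsilon^2,x/\varepsilon)$ and
$$S_\varepsilon=\sup_{z\in\mathbb R^{1+d}}\int_{z+[0,\varepsilon^{-2}]\times[0,\varepsilon^{-1}]^d}|R|,\qquad\sigma_\varepsilon=(\varepsilon^{d-2}S_\varepsilon)^{1/2}.$$
Below, convergence in law means joint convergence of any finite family of integrals $\int g_j(x)\,(\cdot)(t_j,x)\,dx$, with $t_j>0$ and $g_j\in C_c(\mathbb R^d)$.

**Theorem 1.4.** *Let $\beta<\beta_0$ and $R\notin L^1(\mathbb R^{1+d})$. For all $t>0$ and $g\in C_c(\mathbb R^d)$,*
$$\frac1{\sigma_\varepsilon}\int g(x)\big(h_\varepsilon-\mathbb Eh_\varepsilon-\beta\,\mathcal U[V_\varepsilon]\big)(t,x)\,dx\to0\quad\text{in }L^2(\Omega).\tag{1.3}$$
*Suppose moreover that $\hat\sigma_\varepsilon\gtrsim\sigma_\varepsilon$ and that the covariance of $V_\varepsilon/\hat\sigma_\varepsilon$ converges vaguely to a measure $\mathcal R$. Then $(h_\varepsilon-\mathbb Eh_\varepsilon)/\hat\sigma_\varepsilon$ converges in law to $\beta\,\mathcal U[\dot W^{\mathcal R}]$, where $\dot W^{\mathcal R}$ is the Gaussian noise with covariance $\mathcal R$.*

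**Theorem 1.5.** *Let $\beta<\beta_0$ and $R\in L^1(\mathbb R^{1+d})$. Then $\varepsilon^{1-d/2}(h_\varepsilon-\mathbb Eh_\varepsilon)$ converges in law to $\beta\nu\,\mathcal U[\dot W]$, where $\dot W$ is space-time white noise. The effective variance $\nu^2$ is given by (4.6) and satisfies*
$$\nu^2>\int_{\mathbb R^{1+d}}R\ \ge0 .$$

In particular, the nonlinearity creates white noise at large scales even when $\int R=0$.

**Remark 1.6.** For Example 1.2 the theorems give the following limits.

| Covariance | Size of fluctuations | Covariance of the limiting noise |
|---|---|---|
| (a), $4<\gamma<d+2$ | $\varepsilon^{\gamma/2-2}$ | $(\lvert t\rvert+\lvert x\rvert^2)^{-\gamma/2}$ |
| (a), $\gamma=d+2$ | $\varepsilon^{d/2-1}\lvert\log\varepsilon\rvert^{1/2}$ | a multiple of $\delta(t)\delta(x)$, independent of $\beta$ |
| (a), $\gamma>d+2$, or (b), $\kappa>d$ | $\varepsilon^{d/2-1}$ | $\nu^2\delta(t)\delta(x)$ |
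| (b), $2<\kappa<d$ | $\varepsilon^{\kappa/2-1}$ | $\frac2{\alpha-1}\delta(t)\lvert x\rvert^{-\kappa}$ |
| (c) | $\varepsilon^{d/2-2}$ | $p_{\lvert t\rvert}(x)$ |

If $R\ge0$, then $\sigma_\varepsilon$ is always the true order of the fluctuations (Remark 4.2). For an oscillating non-integrable $R$ the linear term may be $o(\sigma_\varepsilon)$, and (1.3) is then only an upper bound.

**Remark 1.7.** The exponents in Assumption 1.1 are natural thresholds. In (a) with $\gamma\le4$, and in (b) with $\kappa\le2$, the one-point variance of the linear equation already diverges as $t\to\infty$. For white-in-time noise with $\kappa<2$, the weak disorder phase is known to disappear [16]. In (b) with $\alpha\le1$, confining the Brownian path to a unit ball shows that $\mathbb Ee^{h(t,0)}$ grows faster than exponentially, for every $\beta>0$. We prove nothing about fluctuations in these cases, or for large $\beta$.

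**Remark 1.8.** We show in Section 4.2 that, as $\beta\to0$,
$$a=\mathrm{Id}+\beta^2\int_0^\infty\!\!\int(y\otimes y-r\,\mathrm{Id})\,R(r,y)p_r(y)\,dy\,dr+o(\beta^2).\tag{1.4}$$
In Example 1.2, $R$ is radial and strictly decreasing in space, so the integral is a negative multiple of $\mathrm{Id}$. Thus, unlike in [12], the diffusivity is renormalised in Theorem 1.4, although the noise is not. The corresponding results for the heat equation solved by $e^h$ are in Remark 4.3.

### 1.2. Proof and organisation of the paper

The main difficulty is a pointwise Gaussian bound on the averaged propagator, uniform over the potentials that other paths, or the path's own past, can generate. We obtain it from a lace expansion [5, 6]. The interaction may be attractive, so the usual bounds based on repulsion are unavailable; uniformity in the potential takes their place. The resulting convolution equation is solved by Gaussian comparison in a convolution algebra, in the spirit of [2, 3].

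Next we show that the Malliavin derivative of the height is asymptotically a deterministic profile times a stationary field $Z^+Z^-$. For white-in-time noise, a quantitative factorisation of this kind is the main tool of [12]. We need only a qualitative one, and derive it from a two-replica computation. The Gaussian Poincaré inequality then gives Theorem 1.4, and the Malliavin–Stein identity [21] gives Theorem 1.5.

*Organisation.* Section 2 contains the lace expansion and the moment bounds. Theorem 1.3 is proved in Section 3, and Theorems 1.4 and 1.5 in Section 4.

#### Notation and conventions

1. $\mathbb E$ and $\|\cdot\|_p$ refer to $V$, which is taken continuous and generates the $\sigma$-algebra of $\Omega$. The symbol $\mathbf E$ denotes expectation over a Brownian motion $B$ started at $0$. Densities in $B_t$ are defined pointwise through Brownian bridges.
2. $p_\Sigma$ is the centred Gaussian density with covariance $\Sigma$, and $p_t=p_{t\,\mathrm{Id}}$. We write $*$ for convolution in space and $\star$ for convolution in space and time.
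3. For $z=(t,x)$ we put $\varepsilon z=(\varepsilon^2t,\varepsilon x)$ and $z/\varepsilon=(t/\varepsilon^2,x/\varepsilon)$.
4. If $F$ is a functional of $V$, then $F(z)$ is its value on the shifted field $V(z+\cdot)$.
5. For finite signed measures on $\mathbb R^{1+d}$ we put $V(m)=\int V\,dm$ and $(m,m')_R=\mathbb E[V(m)V(m')]$. The Malliavin derivative $D$ takes values in the Hilbert space defined by this product.
6. In Sections 2 and 3.1, constants $C$ depend only on $d$ and $R$. Elsewhere they may also depend on the data and test functions. We decrease $\beta_0$ finitely many times.

## 2. Preliminary estimates

### 2.1. Elementary Gaussian and covariance estimates

Fix $q\in(1,\frac32)$ with $q\le\alpha\wedge\frac\kappa2$, and set $\psi(r)=(1+|r|)^{-q}$. Since $2q<d$, we have $p_v*|\cdot|^{-2q}\lesssim v^{-q}$. Hence
$$\big\|p_v*|R(t,\cdot)|\big\|_\infty\le C_0\,\psi(t)\psi(v),\qquad t\in\mathbb R,\ v\ge0.\tag{2.1}$$
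For $f\ge0$ and $r,\ell>0$ we also have
$$(f\,p_{2r})*p_{2\ell}\le\|p_{r\wedge\ell}*f\|_\infty\;p_{2(r+\ell)}.\tag{2.2}$$
Indeed, $p_{2r}(y)p_{2\ell}(x-y)=p_{2(r+\ell)}(x)\,p_v(y-\frac r{r+\ell}x)$ with $v=\frac{2r\ell}{r+\ell}\ge r\wedge\ell$. This way of propagating pointwise Gaussian bounds is used in [11, Lemma 2.7].

**Lemma 2.1.** *Let $\chi$ range over finite signed combinations of Dirac masses with total variation at most $\beta$. The variables $e^{V(\chi)}$ span a dense subspace of $L^4(\Omega)$. Moreover, $\operatorname{cov}(F,F'(z))\to0$ as $|z|\to\infty$ for all $F,F'\in L^2(\Omega)$.*

*Proof.* Suppose that a variable in $L^{4/3}$ is orthogonal to all these exponentials. By analyticity in the coefficients, it is orthogonal to $e^{iV(\chi)}$ for every finite combination $\chi$, so it vanishes. The second claim holds for exponentials because $R$ vanishes at infinity, and extends by density. ∎

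The same mixing property holds for functionals of two independent copies of $V$.

Put $\eta=C_0\beta^2\int_{\mathbb R}\psi$. Let $\mathcal K_n$ be the set of measurable potentials $\Phi(s,x)$ such that
$$\big\|p_v*|\Phi(s,\cdot)|\big\|_\infty\le n\eta\,\psi(v)\qquad\text{for all }s,v\ge0 .$$
By (2.1), the potential $\beta^2\int R(s-r,x-\omega_r)\,dr$ generated by *any* path $\omega$, over any time interval, belongs to $\mathcal K_1$. So does $\beta R\star\chi$ for $\chi$ as in Lemma 2.1. Both statements remain true with $|R|$ and $|\chi|$ in place of $R$ and $\chi$.

Averaging the Feynman–Kac weight over $V$ produces the energy
$$H_{s,t}=\beta^2\iint_{s<r<r'<t}R(r'-r,B_{r'}-B_r)\,dr\,dr' .$$
Define
$$\Lambda_t^\Phi(x)\,dx=\mathbf E\big[e^{H_{0,t}+\int_0^t\Phi(s,B_s)ds};\,B_t\in dx\big],\qquad\Lambda=\Lambda^0 .$$
For $s\le t\le T$,
$$H_{s,T}=H_{s,t}+H_{t,T}+\int_t^T\Phi_{s,t}(r')\,dr',\qquad\Phi_{s,t}(r')=\beta^2\int_s^tR(r'-r,B_{r'}-B_r)\,dr.\tag{2.3}$$
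Given the path up to time $t$, the last term acts on the future increments as a potential in $\mathcal K_1$.

We say that $\mathcal G(T,\lambda,M)$ holds if
$$e^{-\lambda t}\Lambda^\Phi_t\le Mp_{2t}\qquad\text{for all }0<t\le T\text{ and all }\Phi\in\mathcal K_8 .$$

### 2.2. Lace expansion and deconvolution lemma

For $s\le t\le t'$ set
$$\Psi(s,t,t')=\Phi_{s,t}(t')\exp\Big(H_{t,t'}+\int_t^{t'}\Phi_{s,t}\Big).$$
The identity $e^{\int_t^Tf}=1+\int_t^Tf(t')e^{\int_t^{t'}f}dt'$, together with (2.3), gives
$$e^{H_{t,T}+\int_t^T\Phi_{s,t}}=e^{H_{t,T}}+\int_t^T\Psi(s,t,t')\,e^{H_{t',T}+\int_{t'}^T\Phi_{t,t'}}\,dt' .$$
We iterate this formula. The remainder after $N$ steps is at most $e^{C\eta T}(\eta T)^N/N!$. With $t_{-1}=s$ and $t_0=t$, we obtain
$$e^{H_{s,T}}=e^{H_{s,t}}\sum_{N\ge0}\int_{t<t_1<\dots<t_N<T}\prod_{i=1}^N\Psi(t_{i-2},t_{i-1},t_i)\;e^{H_{t_N,T}}\,dt_1\cdots dt_N.\tag{2.4}$$
The last factor depends only on the increments after $t_N$, and the other factors only on earlier ones.

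Differentiating $e^{H_{s,T}}$ in $s$ gives
$$e^{H_{0,T}}=1+\beta^2\iint_{0<s<t<T}R(t-s,B_t-B_s)\,e^{H_{s,T}}\,ds\,dt .$$
Inserting (2.4) and taking expectations, we find
$$\Lambda=p+p\star\Pi\star\Lambda,\qquad\Pi=\sum_{N\ge1}\Pi^{(N)},\tag{2.5}$$
where, with $t_0=0$ and $t_N=r$,
$$\Pi^{(N)}_r(x)\,dx=\int_{0<t_1<\dots<t_{N-1}<r}\mathbf E\Big[\beta^2R(t_1,B_{t_1})e^{H_{0,t_1}}\prod_{i=2}^N\Psi(t_{i-2},t_{i-1},t_i);\,B_r\in dx\Big]\,dt_1\cdots dt_{N-1}.$$
The kernel $\Pi$ is even in space.

**Lemma 2.2.** *Suppose that $\mathcal G(T,\lambda,M)$ holds and that $M\beta^2$ is small enough. Then $\varpi_r=e^{-\lambda r}\Pi_r\mathbf 1_{r\le T}$ satisfies*
$$|\varpi_r|*p_{2\ell}\le\delta\,\psi(r)\,\psi(r\wedge\ell)\,p_{2(r+\ell)}\qquad\text{for all }r,\ell>0,\tag{2.6}$$
*with $\delta=CM\beta^2$. The terms with $N\ge2$ satisfy the same bound with $\delta=C(M\beta^2)^2$.*

*Proof.* Put $r_i=t_i-t_{i-1}$, and condition on the path up to time $t_{i-1}$. The factor $|\Psi(t_{i-2},t_{i-1},t_i)|$ gives the increment $y=B_{t_i}-B_{t_{i-1}}$ the density $|\Phi(r_i,y)|\Lambda^\Phi_{r_i}(y)$, where $\Phi\in\mathcal K_1$ is generated by the preceding segment. By (2.1), whatever that segment is,
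$$\big\|p_v*|\Phi(r_i,\cdot)|\big\|_\infty\le C_0\beta^2\psi(v)\int_0^{r_{i-1}}\psi(r_i+s)\,ds\le C\beta^2\psi(v)\psi(r_i)(1+r_{i-1}\wedge r_i).$$
Integrate out the segments from the last to the first, using $\mathcal G(T,\lambda,M)$ and (2.2). After each step the bound depends on the remaining path only through its endpoint. With $m_i=r_i\wedge(r_{i+1}+\dots+r_N+\ell)$, we get
$$e^{-\lambda r}|\Pi^{(N)}_r|*p_{2\ell}\le(CM\beta^2)^Np_{2(r+\ell)}\int_{r_1+\dots+r_N=r}\ \prod_{i=1}^N\psi(r_i)\psi(m_i)\prod_{i=2}^N(1+r_{i-1}\wedge r_i).$$

Let $j$ be the last index with $r_j\ge(r\wedge\ell)/N$. It exists because $\sum r_i=r$. We use the factors $\psi(m_i)$ as follows.

- For $i<j$ we have $m_i\ge r_i\wedge r_{i+1}$, so $\psi(m_i)(1+r_i\wedge r_{i+1})\le1$.
- For $i>j$ we have $r_i<\ell$, hence $m_i=r_i$ and $\psi(m_i)(1+r_{i-1}\wedge r_i)\le1$.
- For $i=j$ we have $m_j\ge(r\wedge\ell)/N$, so $\psi(m_j)\le N^q\psi(r\wedge\ell)$.

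The first two cases cancel each of the $N-1$ growing factors exactly once. Since $\int_0^r\psi(s)\psi(r-s)\,ds\le C\psi(r)$, the integral is at most $N^qC^N\psi(r)\psi(r\wedge\ell)$. Summing over $N$ proves the lemma. ∎

Take $\ell=r$ in (2.6) and integrate against the convex function $e^{|x|^2/16r}$. Jensen's inequality gives
$$\int|\varpi_r(y)|\,e^{|y|^2/16r}\,dy\le2^{d/2}\delta\,\psi(r)^2.\tag{2.7}$$
Letting $\ell\to0$ in (2.6) also gives $|\varpi_r|\le\delta p_{2r}$ almost everywhere.

For a kernel $K$ on $(0,\infty)\times\mathbb R^d$, put $\|K\|_{(t)}=\sup_x|K_t(x)|/p_{2t}(x)$. The semigroup property gives
$$\|K\star K'\|_{(t)}\le\int_0^t\|K\|_{(s)}\|K'\|_{(t-s)}\,ds .$$

**Lemma 2.3.** *Let $\varpi$ be even in space and satisfy (2.6) with $\delta$ small enough. Set*
$$\lambda=\iint\varpi,\qquad\bar r=\iint r\,\varpi,\qquad\Sigma=\iint y\otimes y\,\varpi,\qquad a=\frac{\mathrm{Id}+\Sigma}{1+\bar r},$$
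*and let $\Gamma_t=p_{(t\wedge1)\mathrm{Id}+(t-1)_+a}$ and $p^\lambda_t=e^{-\lambda t}p_t$. There is a kernel $\Theta$ with $\int_0^\infty\|\Theta\|_{(t)}dt\le C\delta$ and the following property. If $\sup_{t\le T}\|K\|_{(t)}<\infty$ and $K=p^\lambda+p^\lambda\star\varpi\star K$ on $(0,T]$, then*
$$K=\Gamma+\Theta\star K\quad\text{on }(0,T],\qquad\sup_{t\le T}\|K\|_{(t)}\le A_d,$$
*where $A_d\ge1$ depends only on $d$.*

*Proof.* By (2.7) and $q>1$, we have $|\lambda|+|a-\mathrm{Id}|\le C\delta$, which we may assume is at most $\frac14$. Then $\|\Gamma\|_{(t)}\le A_d/2$ for a suitable $A_d$. Define, for $t>0$,
$$\Theta=\varpi\star\Gamma-(\partial_t-\tfrac12\Delta+\lambda)\Gamma .$$
For $t<1$ we have $\Theta=\varpi\star\Gamma-\lambda\Gamma$, so $\|\Theta\|_{(t)}\le C\delta$. For $t>1$, the choice of $a$ gives $(1+\bar r)\partial_t\Gamma=\frac12(\mathrm{Id}+\Sigma):\nabla^2\Gamma$. Therefore, with $\Gamma_s=0$ for $s\le0$,
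$$\Theta_t(x)=\int_0^\infty\!\!\int\varpi_r(y)\Big[\Gamma_{t-r}(x-y)-\Gamma_t(x)+r\partial_t\Gamma_t(x)+y\cdot\nabla\Gamma_t(x)-\tfrac12y\otimes y:\nabla^2\Gamma_t(x)\Big]dy\,dr .$$
We estimate the contribution of two regions to $\int_1^\infty\|\Theta\|_{(t)}dt$.

*The region $t\ge2\vee32r$.* For $s\in[t-r,t]$ we have $|\partial_s^j\nabla^k\Gamma_s|\le C_{j,k}\,t^{-j-k/2}p_{3t/2}$. Also $p_{3t/2}(x-y)\le Ce^{|y|^2/t}p_{2t}(x)$. By Taylor's formula, the bracket is at most
$$C\Big(\frac{r+|y|^2}t\Big)^{3/2}e^{|y|^2/32r}p_{2t}(x)\le C(r/t)^{3/2}e^{|y|^2/16r}p_{2t}(x).$$
By (2.7), this region contributes at most $C\delta\int_0^\infty r\psi(r)^2dr\le C\delta$.

*The region $1<t<2\vee32r$.* We bound the terms separately. By (2.6) with $\ell=t-r$, the first one contributes at most
$$C\delta\int_0^\infty\psi(r)\int_0^{2+31r}\psi(r\wedge\ell)\,d\ell\,dr\le C\delta .$$
The term linear in $y$ integrates to zero. The others are bounded by $C(1+(r+|y|^2)/t)\,p_{2t}(x)$. By (2.7), they contribute at most
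$$C\delta\int_0^\infty\psi(r)^2(1+r)\log(2+r)\,dr\le C\delta .$$

This proves the bound on $\Theta$. Duhamel's formula gives $\Gamma=p^\lambda+p^\lambda\star(\varpi\star\Gamma-\Theta)$. Hence $K'=\Gamma-K+\Theta\star K$ solves $K'=p^\lambda\star\varpi\star K'$ on $(0,T]$, and vanishes by Gronwall's lemma. The last assertion follows once $C\delta\le\frac12$. ∎

### 2.3. Moments and large time asymptotics

**Proposition 2.4.** *Let $M=2A_d$. For small $\beta$ there is $\lambda=O(\beta^2)$ such that $\mathcal G(T,\lambda,M)$ holds for every $T$. The kernel $\varpi_r=e^{-\lambda r}\Pi_r$ satisfies (2.6) with $\delta=C\beta^2$, and $\iint\varpi=\lambda$.*

*Proof.* Let $F_n(\lambda)=\int_0^n\!\int e^{-\lambda r}\Pi_r\,dy\,dr$. We construct by induction numbers $\lambda_n\in[-1,1]$ such that $F_n(\lambda_n)=\lambda_n$ and $\mathcal G(n,\lambda_n,M)$ holds, starting from $\lambda_0=0$.

For $s\le1$ and $\Phi\in\mathcal K_8$ we have $\Lambda^\Phi_{t+s}\le e^{9\eta}\Lambda_t^\Phi*p_s$ and $p_s\le2^{d/2}p_{2s}$. So, if $9\eta\le1$, the property $\mathcal G(n+1,\lambda,M')$ holds with $M'=2^{d/2}e^3M$ for every $\lambda$ in the interval $|\lambda-\lambda_n|\le1/(n+1)$. On this interval, Lemma 2.2 and (2.7) give
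$$|F_{n+1}'|\le C\beta^2,\qquad|F_{n+1}(\lambda_n)-\lambda_n|\le C\beta^2\psi(n)^2 .$$
For small $\beta$, independently of $n$, the map $F_{n+1}$ is therefore a contraction of the interval into itself. Its fixed point satisfies
$$|\lambda_{n+1}-\lambda_n|\le2C\beta^2\psi(n)^2,\tag{2.8}$$
and in particular $|\lambda_{n+1}|\le1$. By (2.5), Lemma 2.3 applies to $K_t=e^{-\lambda_{n+1}t}\Lambda_t$ on $(0,n+1]$. It gives $K_t\le A_dp_{2t}$.

Now let $\Phi\in\mathcal K_8$. Write $e^{\int_0^t\Phi}=1+\int_0^t\Phi(s,B_s)e^{\int_0^s\Phi}ds$, and split $H_{0,t}$ at time $s$ by (2.3). After time $s$ the path feels only the potential of its own past, which lies in $\mathcal K_1$. Using $\mathcal G(n+1,\lambda_{n+1},M')$ on both pieces, and then (2.2), we obtain
$$e^{-\lambda_{n+1}t}\Lambda_t^\Phi\le\Big(A_d+8\eta M'^2\int_0^t\psi\big(s\wedge(t-s)\big)\,ds\Big)p_{2t}\le Mp_{2t}$$
for $t\le n+1$ and small $\beta$. This completes the induction.

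By (2.8), $\lambda_n$ converges to some $\lambda=O(\beta^2)$, and $\mathcal G(T,\lambda,M)$ follows for every $T$. Lemma 2.2 gives (2.6). Finally, (2.7) allows us to pass to the limit in $F_n(\lambda_n)=\lambda_n$ by dominated convergence. ∎

From now on, $\lambda$ is this constant, and $a,\Gamma,\Theta$ are the objects that Lemma 2.3 associates with $\varpi$. Put $G_t=e^{-\lambda t}\Lambda_t$. Then
$$G=\Gamma+\Theta\star G=\sum_{n\ge0}\Theta^{\star n}\star\Gamma .$$
The series $\sum_n\Theta^{\star n}$ is a finite signed measure, of total mass $c_*=(1-\iint\Theta)^{-1}>0$. Dominated convergence gives, for $\phi\in C_b(\mathbb R^d)$, $t>0$ and fixed $s,y$,
$$\int G_{t/\varepsilon^2-s}(x)\,\phi\big(\varepsilon(x+y)\big)\,dx\to c_*\,(p_{ta}*\phi)(0).\tag{2.9}$$
Moreover, $\int G_T\ge1-C\beta^2\ge\frac12$ for all $T$.

We write $Q_T$ for the finite measure with density $e^{H_{0,T}-\lambda T}$ with respect to Wiener measure. Its mass is at most $M$. Splitting the path at time $s$ gives
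$$Q_T(B_s\in dx)\le M^2p_{2s}(x)\,dx,\qquad0<s\le T.\tag{2.10}$$

Define the normalised propagator by
$$\mathcal Z(t,x;s,y)\,dx=e^{-\lambda(t-s)}\,\mathbf E\Big[e^{\beta\int_s^tV(r,y+B_{r-s})dr};\,y+B_{t-s}\in dx\Big],$$
and set
$$u(t,x)=e^{h(t,x)-\lambda t}=\int\mathcal Z(t,x;0,y)e^{h_0(\varepsilon y)}dy,\qquad W_T=\int\mathcal Z(T,x;0,0)\,dx .$$
Since $R$ is even in space, it is also even in time, so $V(-t,x)$ has the same law as $V$. In particular, $u(t,x)$ has the law of $W_t$ when $h_0=0$.

**Lemma 2.5.** *We have $\|\mathcal Z(t,x;s,y)\|_8\le Mp_{2(t-s)}(x-y)$. For every $p<\infty$,*
$$\sup_{\varepsilon,t,x}\big(\|u(t,x)\|_8+\|u(t,x)^{-1}\|_p\big)<\infty .$$

*Proof.* The eighth moment of $\mathcal Z$ is an integral over eight paths with pairwise interactions. Given the others, each path feels a potential in $\mathcal K_7$. Integrating out the paths one at a time with Proposition 2.4 gives the first bound, and hence the bound on $\|u\|_8$.

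For the negative moments it suffices to treat $W_T$. We follow the concentration argument of Carmona and Hu [7]. We have $\mathbb EW_T\ge\frac12$ and $\mathbb EW_T^2\le M^2$. Let $I=\beta^2\iint R(s-s',B^1_s-B^2_{s'})\,ds\,ds'$ be the interaction of two paths. Then
$$\mathbb E\|DW_T\|_R^2=Q_T^{\otimes2}[Ie^I]\le Q_T^{\otimes2}[e^{2I}]\le M^2 .$$
By the Paley–Zygmund and Markov inequalities, the event
$$\mathcal A=\{W_T\ge\tfrac14,\ \|DW_T\|_R\le6M^2\}$$
has probability at least $1/(32M^2)$. For $V\in\mathcal A$ and $k$ of Cameron–Martin norm at most $r$, Jensen's inequality gives
$$\log W_T(V+k)\ge-\log4-24M^2r .$$
Borell's inequality [4] states that the enlargement of $\mathcal A$ by the Cameron–Martin ball of radius $r$ has probability at least $\mathcal N(\mathcal N^{-1}(\mathbb P(\mathcal A))+r)$, where $\mathcal N$ is the standard normal distribution function. Hence $\log W_T$ has a Gaussian lower tail, uniformly in $T$. ∎

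## 3. Proof of Theorem 1.3

The theorem follows from a homogenisation result for the propagator. We allow a random terminal condition, which is needed in Section 4.

**Proposition 3.1.** *As $T\to\infty$, $W_T$ converges in $L^2(\Omega)$ to a variable $Z^+$ with $\mathbb EZ^+=c_*$. There is a bounded linear functional $c$ on $L^4(\Omega)$, with $c(1)=1$, such that for all $F\in L^4(\Omega)$, $\phi\in C_b(\mathbb R^d)$ and $t>0$,*
$$\int\mathcal Z(t/\varepsilon^2,x;0,0)\,\phi(\varepsilon x)\,F(t/\varepsilon^2,x)\,dx\to c(F)\,(p_{ta}*\phi)(0)\,Z^+\quad\text{in }L^2(\Omega).\tag{3.1}$$

*Proof of Theorem 1.3.* Let $Z^-$ be the functional $Z^+$ evaluated on $V(-t,x)$. By Lemma 2.5 and Fatou's lemma, $Z^\pm$ belong to $L^8$ and have negative moments of all orders. Put
$$\bar u(t,\cdot)=p_{ta}*e^{h_0}=e^{\bar h(t,\cdot)} .$$
After a shift and a time reversal, (3.1) with $F=1$ and $\phi=e^{h_0(x+\cdot)}$ reads
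$$\big\|u(z/\varepsilon)-\bar u(z)\,Z^-(z/\varepsilon)\big\|_2\to0,\qquad z=(t,x),\ t>0.\tag{3.2}$$
Thus the difference of the logarithms tends to zero in probability. It is bounded in every $L^p$, so it tends to zero in every $L^p$. The positivity of $\lambda$ is proved in Section 4.2. ∎

It remains to prove Proposition 3.1.

### 3.1. Decoupling of the two ends

The reversed path $\check B_s=B_T-B_{T-s}$ has the same endpoint and the same energy $H_{0,T}$ as $B$. Hence $Q_T$ is invariant under this reversal.

**Lemma 3.2.** *For each $L>0$ there is a finite signed measure $Q^L$ of total mass one on $C([0,L];\mathbb R^d)$ with the following property. Let $\phi\in C_b(\mathbb R^d)$, $t>0$ and $T=t/\varepsilon^2$. Then, as $\varepsilon\to0$,*
$$Q_T\big[A(B|_{[0,L]})\,A'(\check B|_{[0,L]})\,\phi(\varepsilon B_T)\big]\to c_*\,Q^L(A)\,Q^L(A')\,(p_{ta}*\phi)(0),$$
*uniformly over measurable $A,A'$ bounded by one.*

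*Proof.* Apply (2.4) with $s=0$ and $t=L$. Let $\mathsf m$ be the signed measure on paths $\omega$ of variable duration $S\ge L$ defined by
$$\mathsf m(f)=\sum_{N\ge0}\int_{L<t_1<\dots<t_N}\mathbf E\Big[f(B|_{[0,t_N]})\,e^{H_{0,L}-\lambda t_N}\prod_{i=1}^N\Psi(t_{i-2},t_{i-1},t_i)\Big]\,dt_1\cdots dt_N .$$
By Proposition 2.4, the conditional expectation of $e^{-\lambda r_i}|\Psi(t_{i-2},t_{i-1},t_i)|$ given the past is at most $M\eta\psi(r_i)$. So $\mathsf m$ has finite total variation for small $\beta$, whatever the value of $L$.

Identity (2.4) says that $Q_T$ is obtained by drawing $\omega$ from $\mathsf m$ restricted to $\{S\le T\}$, and continuing with independent increments drawn from $Q_{T-S}$. The paths with $S>T-L$ contribute at most $M\|\phi\|_\infty|\mathsf m|(S>T-L)$, which tends to zero. For the others, $A'$ depends only on the continuation, which we reverse and decompose in the same way. Up to the error just mentioned, the quantity in the statement equals
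$$\iint_{S\le T-L,\ S+S'\le T}A(\omega)A'(\omega')\int G_{T-S-S'}(x)\,\phi\big(\varepsilon(x+\omega_S+\omega'_{S'})\big)\,dx\ \mathsf m(d\omega)\,\mathsf m(d\omega').$$
Let $Q^L$ be the image of $\mathsf m$ under restriction to $[0,L]$. The claimed convergence follows from (2.9) and dominated convergence with respect to $|\mathsf m|^{\otimes2}$.

Finally, $Q_T(1)=\int_{S\le T}Q_{T-S}(1)\,d\mathsf m$ and $Q_T(1)\to c_*\neq0$. Hence $\mathsf m$ has total mass one. ∎

### 3.2. Two replicas

*Proof of Proposition 3.1.* For $i=1,2$, take $F_i=e^{V(\chi_i)}/\mathbb Ee^{V(\chi_i)}$ with $\chi_i$ as in Lemma 2.1. Let $\mathcal W_i$ be the left side of (3.1) for the data $F_i$, $\phi_i$ and $T_i=t_i/\varepsilon_i^2$. We compute the limit of $\mathbb E[\mathcal W_1\mathcal W_2]$ as $\varepsilon_1,\varepsilon_2\to0$ independently.

Let $m_i$ be the sum of the measure $\beta\,\mathbf 1_{[0,T_i]}(s)\,ds\,\delta_{B^i_s}(dx)$ and the translate of $\chi_i$ by $(T_i,B^i_{T_i})$. Gaussian integration gives
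$$\mathbb E[\mathcal W_1\mathcal W_2]=Q_{T_1}\otimes Q_{T_2}\big[\phi_1(\varepsilon_1B^1_{T_1})\,\phi_2(\varepsilon_2B^2_{T_2})\,e^{J_1+J_2+I}\big],$$
where
$$I=(m_1,m_2)_R,\qquad J_i=\beta\int\!\!\int_0^{T_i}R\big((s,\check B^i_s)+z\big)\,ds\,\chi_i(dz).$$
Let $J_i^L$ be obtained from $J_i$ by restricting $s$ to $[0,L]$, and put
$$I^L=\beta^2\int_0^L\!\!\int_0^LR(s-s',B^1_s-B^2_{s'})\,ds\,ds' .$$

Since $|R(s,x)|\le C_0\psi(s)$, the $J_i$ are bounded, and $J_i-J_i^L\to0$ as $L\to\infty$, uniformly in the paths and in $T_i\ge L$.

To estimate $I-I^L$, apply (2.10) and (2.1) to the path with the larger time argument. This gives
$$Q_{T_1}\otimes Q_{T_2}\big|R(s-s',B^1_s-B^2_{s'})\big|\le C\psi(s-s')\,\psi(s\vee s').$$
For the terms involving $\chi_i$, integrate over the endpoint $B^i_{T_i}$ in the same way. Altogether,
$$Q_{T_1}\otimes Q_{T_2}|I-I^L|\le C\big(L^{1-q}+\psi(T_1)+\psi(T_2)\big).$$

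Let $\bar I$ be defined like $I$, with $|R|$ and $|\chi_i|$ in place of $R$ and $\chi_i$. Given $B^2$, the variable $2\bar I$ is at most a constant plus the integral along $B^1$ of a potential in $\mathcal K_4$. Hence $Q_{T_1}\otimes Q_{T_2}[e^{2\bar I}]\le C$. Also
$$|e^I-e^{I^L}|\le e^{\bar I}\big(2\wedge|I-I^L|\big).$$
By the Cauchy–Schwarz inequality, we may therefore replace $J_i,I$ by $J_i^L,I^L$, with an error that vanishes when first $T_1,T_2\to\infty$ and then $L\to\infty$.

For fixed $L$, the variable $I^L$ is bounded and depends only on the initial segments, while $J_i^L$ depends only on a final segment. Apply Lemma 3.2 to each path in turn, using its uniformity. With $\bar\phi_i=(p_{t_ia}*\phi_i)(0)$, the truncated expression converges to
$$c_*^2\;(Q^L)^{\otimes2}\big[e^{I^L}\big]\prod_{i=1}^2\bar\phi_i\,Q^L\big[e^{J_i^L}\big].$$

These factors converge as $L\to\infty$. Indeed, Lemma 3.2 gives $c_*Q^L[e^{J_i^L}]=\lim_TQ_T[e^{J_i^L}]$, which is Cauchy in $L$ by the uniform convergence of $J_i^L$. Call the limit $c_*c(F_i)$; note that $c(1)=1$. In the same way, the truncation estimate with $\chi_i=0$ and $\phi_i=1$ shows that $c_*^2(Q^L)^{\otimes2}[e^{I^L}]$ has a limit $b$. Thus
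$$\mathbb E[\mathcal W_1\mathcal W_2]\to b\,c(F_1)\,c(F_2)\,\bar\phi_1\bar\phi_2 .$$

Taking $F_i=1$ and $\phi_i=1$ shows that $W_T$ is Cauchy in $L^2$. Its limit $Z^+$ has mean $c_*$ by (2.9). Expanding the square of $\mathcal W_1-c(F_1)\bar\phi_1W_{T_1}$ then proves (3.1) for $F=F_1$.

By Lemma 2.5, the left side of (3.1) has $L^2$ norm at most $M\|\phi\|_\infty\|F\|_4$. Since $Z^+\neq0$, the functional $c$ extends linearly and continuously, and (3.1) extends to all $F\in L^4$ by Lemma 2.1. ∎

## 4. Proof of Theorems 1.4 and 1.5

For $t>0$ and $g\in C_c(\mathbb R^d)$, let
$$X_\varepsilon=\int g(x)h_\varepsilon(t,x)\,dx .$$
The Feynman–Kac formula and Lemma 2.5 show that $X_\varepsilon\in\mathbb D^{1,2}$. Its Malliavin derivative is the measure with density $z\mapsto\beta\varepsilon^d\mu_\varepsilon(\varepsilon z)$, where for $w=(s,y)$
$$\mu_\varepsilon(w)=\mathbf 1_{0<s<t}\;u(w/\varepsilon)\int\mathcal Z(t/\varepsilon^2,x;w/\varepsilon)\,\frac{g(\varepsilon x)}{u(t/\varepsilon^2,x)}\,dx.\tag{4.1}$$
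Its deterministic counterpart is
$$\bar\mu(w)=\mathbf 1_{0<s<t}\;\bar u(w)\,\Big(p_{(t-s)a}*\frac g{\bar u(t,\cdot)}\Big)(y).$$
The product $\bar u\,\mathcal U[f]$ solves the homogenised heat equation with source $\bar uf$. Therefore
$$\int g(x)\,\mathcal U[f](t,x)\,dx=\int\bar\mu f.\tag{4.2}$$

Define
$$\varrho=\frac{Z^+Z^-}{\mathbb E[Z^+Z^-]}\in L^4(\Omega),\qquad\varrho_\varepsilon(w)=\varrho(w/\varepsilon).$$
For a random field $f$ on $\mathbb R^{1+d}$, put $[f]=\sum_\square(\int_\square\mathbb Ef^2)^{1/2}$, the sum running over the unit cubes of the integer lattice. Both theorems rest on the following statement, proved in Section 4.1.

**Lemma 4.1.** *We have $\sup_\varepsilon[\mu_\varepsilon]<\infty$, $[\bar\mu]<\infty$ and $[\mu_\varepsilon-\bar\mu\varrho_\varepsilon]\to0$.*

All these objects are linear in $g$, so we may let $X_\varepsilon$, $\mu_\varepsilon$ and $\bar\mu$ stand for finite sums over pairs $(t_j,g_j)$. By the Cramér–Wold device, it suffices to study this one variable.

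Young's inequality, applied to each pair of cubes, gives for every kernel $k$
$$\mathbb E\iint|f(w)\,k(w-w')\,f'(w')|\,dw\,dw'\le2^{d+1}[f][f']\,\sup_z\int_{z+[0,1]^{1+d}}|k|.\tag{4.3}$$
Set
$$R_\varepsilon(w)=S_\varepsilon^{-1}\varepsilon^{-d-2}R(w/\varepsilon),\qquad\mathcal B_\varepsilon(f,f')=\iint f(w)R_\varepsilon(w-w')f'(w')\,dw\,dw' .$$
The form $\mathcal B_\varepsilon$ is positive semidefinite, and $|R_\varepsilon|$ has mass at most one on every unit cube. A change of variables gives
$$\big(\varepsilon^df(\varepsilon\,\cdot),\,\varepsilon^df'(\varepsilon\,\cdot)\big)_R=\sigma_\varepsilon^2\,\mathcal B_\varepsilon(f,f').\tag{4.4}$$

*Proof of Theorem 1.4.* Let $Y_\varepsilon=\beta\int\bar\mu V_\varepsilon$. By (4.2), this is the linear term in (1.3), and its Malliavin derivative is $\beta\varepsilon^d\bar\mu(\varepsilon\,\cdot)$. The Gaussian Poincaré inequality and (4.4) give
$$\frac{\operatorname{var}(X_\varepsilon-Y_\varepsilon)}{2\beta^2\sigma_\varepsilon^2}\le\mathbb E\,\mathcal B_\varepsilon(\mu_\varepsilon-\bar\mu\varrho_\varepsilon,\mu_\varepsilon-\bar\mu\varrho_\varepsilon)+\mathbb E\,\mathcal B_\varepsilon\big(\bar\mu(\varrho_\varepsilon-1),\bar\mu(\varrho_\varepsilon-1)\big).$$
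The first term tends to zero by (4.3) and Lemma 4.1.

Put $C_\varrho(z)=\operatorname{cov}(\varrho,\varrho(z))$. The second term equals $\iint\bar\mu(w)k_\varepsilon(w-w')\bar\mu(w')\,dw\,dw'$ with $k_\varepsilon=R_\varepsilon\,C_\varrho(\cdot/\varepsilon)$. For every $L$, the mass of $|k_\varepsilon|$ on a unit cube is at most
$$\sup_{|z|>L}|C_\varrho(z)|+\frac{\operatorname{var}\varrho}{S_\varepsilon}\int_{|z|\le L}|R| .$$
Here $S_\varepsilon\to\infty$ because $R\notin L^1$, and $C_\varrho$ vanishes at infinity by Lemma 2.1. So the second term tends to zero by (4.3). This proves (1.3).

For the last assertion, $Y_\varepsilon/\hat\sigma_\varepsilon$ is centred Gaussian with variance
$$\beta^2(\sigma_\varepsilon/\hat\sigma_\varepsilon)^2\int R_\varepsilon(z)\int\bar\mu(w)\bar\mu(w+z)\,dw\,dz .$$
The measures $(\sigma_\varepsilon/\hat\sigma_\varepsilon)^2R_\varepsilon$ are the covariances of $V_\varepsilon/\hat\sigma_\varepsilon$. They converge vaguely to $\mathcal R$, and have uniformly bounded variation on unit cubes. The inner integral is continuous in $z$, compactly supported in time, and has Gaussian decay in space. Hence the variance converges to that of $\beta\int\bar\mu\,\dot W^{\mathcal R}$. ∎

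*Proof of Theorem 1.5.* Let $V'$ be an independent copy of $V$. For $\theta\in[0,1]$, a superscript $\theta$ denotes evaluation on $\theta V+\sqrt{1-\theta^2}\,V'$. Set
$$\hat X_\varepsilon=\varepsilon^{1-d/2}(X_\varepsilon-\mathbb EX_\varepsilon).$$
Gaussian integration by parts and Mehler's formula [21, Chapter 2] give, for $\varphi\in C_b^1(\mathbb R)$,
$$\mathbb E[\hat X_\varepsilon\varphi(\hat X_\varepsilon)]=\mathbb E[\varphi'(\hat X_\varepsilon)\,\mathcal T_\varepsilon],\qquad\mathcal T_\varepsilon=\int_0^1(D\hat X_\varepsilon,(D\hat X_\varepsilon)^\theta)_R\,d\theta.\tag{4.5}$$
By (4.4),
$$\mathcal T_\varepsilon=\beta^2S_\varepsilon\int_0^1\mathcal B_\varepsilon(\mu_\varepsilon,\mu_\varepsilon^\theta)\,d\theta .$$
Now $S_\varepsilon\le\|R\|_{L^1}$. So (4.3) and Lemma 4.1 show that, up to an error tending to zero in $L^1(\Omega)$, $\mathcal T_\varepsilon$ equals
$$\beta^2\int_0^1\!\!\int R(z)\Big[\int\bar\mu(w)\,\bar\mu(w+\varepsilon z)\,\varrho(w/\varepsilon)\,\varrho^\theta(w/\varepsilon+z)\,dw\Big]dz\,d\theta .$$

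The $L^1(\Omega)$ norm of the bracket is at most $\|\varrho\|_2^2\int\bar\mu^2$. Fix $z$ and $\theta$. By continuity of translations in $L^2(\mathbb R^{1+d})$, we may replace $\bar\mu(w+\varepsilon z)$ by $\bar\mu(w)$. The stationary field $\varrho(\cdot)\varrho^\theta(\cdot+z)$ is square integrable, and its covariance vanishes at infinity by the mixing of $(V,V')$. Hence the bracket converges in $L^1(\Omega)$ to $\mathbb E[\varrho\,\varrho^\theta(z)]\int\bar\mu^2$.

By dominated convergence, $\mathcal T_\varepsilon\to v:=\beta^2\nu^2\int\bar\mu^2$ in $L^1(\Omega)$, where
$$\nu^2=\int_0^1\!\!\int_{\mathbb R^{1+d}}R(z)\,\mathbb E\big[\varrho\,\varrho^\theta(z)\big]\,dz\,d\theta.\tag{4.6}$$
Taking $\varphi(x)=e^{i\xi x}$ in (4.5), we see that the characteristic function $f_\varepsilon$ of $\hat X_\varepsilon$ satisfies
$$|f_\varepsilon'(\xi)+v\xi f_\varepsilon(\xi)|\le|\xi|\,\mathbb E|\mathcal T_\varepsilon-v| .$$
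Therefore $f_\varepsilon(\xi)\to e^{-v\xi^2/2}$. By (4.2), this is the characteristic function of the claimed limit. The strict inequality for $\nu^2$ is proved in Section 4.2. ∎

**Remark 4.2.** Suppose that $R\ge0$ and that $g\ge0$ is not zero. Then $\bar\mu\gtrsim\mathbf 1_\square$ for some small cube $\square$. The Cauchy–Schwarz inequality gives $\mathcal B_\varepsilon(\mathbf 1_\square,\mathbf 1_{\square+z})\le\mathcal B_\varepsilon(\mathbf 1_\square,\mathbf 1_\square)$ for every $z$. Covering a unit cube of $R_\varepsilon$-mass at least $\frac12$ by boundedly many small cubes, we get $\mathcal B_\varepsilon(\mathbf 1_\square,\mathbf 1_\square)\gtrsim1$. Hence $\operatorname{var}Y_\varepsilon$ is of exact order $\beta^2\sigma_\varepsilon^2$.

### 4.1. Convergence of the Malliavin derivative

*Proof of Lemma 4.1.* We first allow any $g\in C_b(\mathbb R^d)$. Lemma 2.5 and Hölder's inequality with exponents $8,8,12$ give
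$$\|\mu_\varepsilon(s,y)\|_3+|\bar\mu(s,y)|\le C\,\mathbf 1_{0<s<t}\,(p_{2(t-s)}*|g|)(y).\tag{4.7}$$

Fix $w=(s,y)$ with $0<s<t$. By (3.2) and the bounds on negative moments,
$$e_\varepsilon(x):=\Big\|\frac1{u(t/\varepsilon^2,x/\varepsilon)}-\frac1{\bar u(t,x)\,Z^-(t/\varepsilon^2,x/\varepsilon)}\Big\|_4$$
is uniformly bounded and tends to zero for each $x$. Making this replacement in the integral in (4.1) changes it by at most
$$M\int p_{2(t-s)}(x-y)\,|g(x)|\,e_\varepsilon(x)\,dx$$
in $L^2(\Omega)$, which tends to zero.

To the resulting integral we apply Proposition 3.1, shifted to the point $w/\varepsilon$, with $F=1/Z^-$ and $\phi=(g/\bar u(t,\cdot))(y+\cdot)$. To the factor $u(w/\varepsilon)$ we apply (3.2). We obtain
$$\mu_\varepsilon(w)-c(1/Z^-)\,\bar\mu(w)\,(Z^+Z^-)(w/\varepsilon)\to0\tag{4.8}$$
in probability. By (4.7), the convergence also holds in $L^2(\Omega)$.

To identify the constant, take $h_0=0$ and $g=1$, so that $\bar\mu(w)=1$. Spatial stationarity lets us exchange the roles of $x$ and $y$ under the expectation in (4.1). Since $\int\mathcal Z(t,x;s,y)u(s,y)\,dy=u(t,x)$, this gives $\mathbb E\mu_\varepsilon(w)=1$. Hence $c(1/Z^-)\,\mathbb E[Z^+Z^-]=1$, and (4.8) becomes
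$$\|\mu_\varepsilon(w)-\bar\mu(w)\varrho_\varepsilon(w)\|_2\to0.\tag{4.9}$$

For compactly supported $g$, the right side of (4.7) is at most $C\mathbf 1_{0<s<t}\,e^{-|y|^2/C}$. The lemma follows by dominated convergence. ∎

**Remark 4.3.** For $\int g(x)u(t/\varepsilon^2,x/\varepsilon)\,dx$, the Malliavin derivative is given by (4.1) without the denominator. The same proof applies with $F=1$, and the stationarity argument now gives $\mathbb E[Z^+Z^-]=c_*$. Hence Theorems 1.4 and 1.5 hold with $h_\varepsilon$ replaced by $u(\cdot/\varepsilon)/c_*$ and $\mathcal U$ by $\bar u\,\mathcal U$. At weak coupling, this removes the finite-range hypothesis from the Edwards–Wilkinson limit of [13].

### 4.2. The effective coefficients

*The expansion of $\lambda$ and $a$.* The term $N=1$ of $\varpi$ is $\beta^2R(r,y)G_r(y)$. As $\beta\to0$ we have $G_r\to p_r$ pointwise, while $G_r\le Mp_{2r}$. By Lemma 2.2 and (2.7), the terms with $N\ge2$ contribute $O(\beta^4)$ to $\lambda$, $\bar r$ and $\Sigma$. Dominated convergence gives (1.4), and also
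$$\lambda=\beta^2\int_0^\infty\mathbf ER(r,B_r)\,dr+o(\beta^2).$$
Let $\hat R$ be the spectral measure of $V$. For $\delta>0$,
$$\int_0^\infty e^{-\delta r}\,\mathbf ER(r,B_r)\,dr=\int\frac{\delta+|k|^2/2}{(\delta+|k|^2/2)^2+\omega^2}\,\hat R(d\omega,dk).$$
Since $R$ is non-zero and vanishes at spatial infinity, $\hat R$ is not concentrated on $\{k=0\}$. Letting $\delta\to0$ and using Fatou's lemma, we conclude that $\lambda>0$ for small $\beta$. This completes the proof of Theorem 1.3.

*The inequality for $\nu^2$.* Suppose that $R\in L^1$. Let $\varrho_n$ be the component of $\varrho$ in the $n$th Wiener chaos, and put $C_n(z)=\mathbb E[\varrho_n\varrho_n(z)]$. Then
$$\mathbb E[\varrho\,\varrho^\theta(z)]=1+\sum_{n\ge1}\theta^nC_n(z),\qquad\nu^2=\int R+\sum_{n\ge1}\frac1{n+1}\int R\,C_n .$$
Both $R$ and $C_n$ are positive definite, so $\int R\ge0$ and $\int RC_n\ge0$.

The measure $\hat R$ now has a density $\hat r\ge0$. As $\varrho_1$ lies in the closed linear span of $V$, the spectral density of $C_1$ is $|f|^2\hat r$ for some $f\in L^2(\hat R)$. Thus $\int RC_1$ is a positive multiple of $\int|f|^2\hat r^2$, which is strictly positive unless $\varrho_1=0$. It therefore suffices to show that $\mathbb E[V(0)\varrho]\neq0$.

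Take $h_0=0$ and $T=\varepsilon^{-2}$. For fixed $V$, the height $h(T,0)$ is a convex function of the coupling and vanishes at zero coupling. Hence
$$h(T,0)\le\beta\,\partial_\beta h(T,0)=\beta\int_0^T\!\!\int V(s,y)\,\frac{\mathcal Z(T,0;s,y)\,u(s,y)}{u(T,0)}\,dy\,ds .$$
Take expectations and use spatial stationarity. With $\mu_\varepsilon$ defined for $t=1$ and $g=1$, we obtain
$$\frac{\mathbb Eh(T,0)}T\le\beta\int_0^1\mathbb E\big[V(s/\varepsilon^2,0)\,\mu_\varepsilon(s,0)\big]\,ds .$$
The left side tends to $\lambda$ by Lemma 2.5. The right side tends to $\beta\,\mathbb E[V(0)\varrho]$ by (4.7) and (4.9). Hence $\mathbb E[V(0)\varrho]\ge\lambda/\beta>0$, which completes the proof of Theorem 1.5. ∎
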